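\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sfw}{\mathsf{w}}
\newcommand{\An}{\mathbb{A}_n^+}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
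\newcommand{\one}{\underline{1}}
\newcommand{\step}[1]{\smallskip\noindent\textsc{Step}~#1.}

\begin{document}

\title[Ordered walks under area tilts: a short proof]
{A short proof of the Dyson Ferrari--Spohn limit for ordered walks under area tilts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ioffe, Velenik and Wachtel proved that $n$ ordered random walks above a wall,
penalized by the generalized area below them, converge after rescaling to the
Dyson Ferrari--Spohn diffusion. We give a short proof of this theorem, with the
same uniformity in the boundary conditions and under weaker assumptions. The
transfer operator over one correlation length converges in operator norm, so
that the spectral gap of its limit controls the bulk of the system. The boundary
conditions are handled by an elementary doubling inequality for the probability
of remaining ordered. The only limit theorems for random walks that we need are
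those of Donsker and Gnedenko.
\end{abstract}

\maketitle

\section{Introduction}

A random walk which stays above a wall and pays for the area beneath it is a
standard effective model for the boundary of a layer of unstable phase. Ioffe,
Shlosman and Velenik~\cite{ISV} showed that its scaling limit is a
Ferrari--Spohn diffusion~\cite{FS}, and the same limit was later obtained for
critical prewetting in the planar Ising model~\cite{IOSV}. Several stacked
interfaces lead to $n$ ordered walks. For those, Ioffe, Velenik and
Wachtel~\cite[Theorem~A]{IVW} identified the limit as the Dyson Ferrari--Spohn
diffusion. Related ensembles, whose tilts grow geometrically with the index of
the path, are studied in~\cite{DLZ,Serio,HKS}.

\smallskip
The purpose of this paper is to give a short proof of the theorem of~\cite{IVW}.
There are three difficulties. The walks can jump over each other; the length of
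the system, measured in correlation lengths, may diverge at any rate; and the
endpoints may be microscopically close to each other and to the wall.
In~\cite{IVW}, the first is resolved by estimating the error in a discrete
Karlin--McGregor formula. The other two are resolved by an exponential mixing
bound, whose proof involves a coupling over good blocks, strong approximation,
and an extension of the limit theory for walks in cones of~\cite{DW,DuW}.
Tightness is proved separately.

We use none of these ingredients, and we do not reprove the mixing bound. The
first two difficulties disappear once the $n$-particle transfer operator is seen
to converge in \emph{operator norm}. A functional of the path can be inserted in
this operator at no cost, which takes care of tightness. It then remains to show
that the boundary conditions do not become orthogonal to the ground state. For
this, no limit theorem for conditioned walks is needed. It is enough to know that
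the probability $\pi_k$ of remaining positive and ordered for $k$ steps satisfies
$\pi_{2k}\geq\theta\pi_k$, uniformly in the starting point. This follows by
induction from the elementary inequality
\[
\pi_{2k}\leq c_0\bigl(\delta^2\pi_k+\delta^{-1}\pi_{4k}\bigr),
\qquad 0<\delta\leq1 .
\]

\smallskip
Several of the ideas have antecedents. Transfer operators were used for one walk
in~\cite{ISV}, where the semigroups are shown to converge strongly, and
compactness and the spectral gap were used for Brownian polymers in~\cite{DLZ}.
Proposition~\ref{prop:power} below is the usual invariant cone argument for the
power method. The fact that a walk which survives in a cone quickly moves away
from its boundary is central to the work of Denisov and
Wachtel~\cite[Lemma~14]{DW}. A dyadic recursion based on the distance to the
boundary yields upper bounds on survival probabilities in~\cite{DZ}, and lower
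bounds by repeated use of Donsker's theorem appear, for instance, in~\cite{LLP}.
Playing a polynomial cost of separation against a faster decay near the boundary
is the mechanism behind Lawler's separation lemma~\cite{Lawler} and the
Bass--Burdzy proof of the boundary Harnack principle~\cite{BB}. Much finer
information on survival in cones is available~\cite{Var,DW,DFZ}; our point is
that the little which is needed here can be proved in about a page.

\smallskip
Section~\ref{sec:limit} recalls the limiting diffusion. Section~\ref{sec:RW}
contains the model, the statement of Theorem~\ref{thm:A} and, in
Subsection~\ref{sub:structure}, its derivation from three propositions. These are
proved in Sections~\ref{sec:operators}--\ref{sec:doubling}. No result
of~\cite{IVW} or~\cite{ISV} is used.

\section{Sturm--Liouville operators and the limiting diffusion}
\label{sec:limit}

\subsection{One particle}
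Let $\sigma>0$, and let $q:[0,\infty)\to[0,\infty)$ be continuous, non-decreasing
and unbounded. The operator
\[
\sfL=\frac{\sigma^2}{2}\frac{\dd^2}{\dd r^2}-q(r)
\]
on $\bbL_2(\bbR_+)$, with Dirichlet condition at $0$, has an orthonormal basis of
real $\sfC^2$ eigenfunctions and simple spectrum~\cite{CL}:
\[
\sfL\varphi_k=-\sfe_k\varphi_k,\qquad 0<\sfe_1<\sfe_2<\cdots .
\]
By the Feynman--Kac formula, the kernel $h_t$ of $\e^{t\sfL}$ is the (continuous)
transition density of a Brownian motion of variance $\sigma^2$, killed at $0$ and
at rate $q$.

\subsection{$n$ ordered particles}
Fix $n\in\bbN$. For $r\in\bbR^n$, put $|r|=\max_i|r_i|$ and, with $r_0=0$,
\[
\gamma(r)=\min_{1\leq i\leq n}(r_i-r_{i-1}),\qquad
\An=\{r\,:\,\gamma(r)>0\}.
\]
We call the differences $r_i-r_{i-1}$ the \emph{gaps} of $r$. The scalar product
of $\bbL_2(\bbR^n)$ is $\langle\cdot,\cdot\rangle$, and $\|\cdot\|$ stands both
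for its norm and for the operator norm.

A path $\omega\in\sfC([0,t],\bbR^n)$ receives the weight
\[
\sfw(\omega)=\ind_{\{\omega\text{ stays in }\An\}}
\exp\Bigl\{-\sum_{i=1}^n\int_0^t q(\omega_i(t'))\,\dd t'\Bigr\}.
\]
Let $B$ be an $n$-dimensional Brownian motion with covariance $\sigma^2I$, let
$g_t$ be the density of $B(t)-B(0)$, and let $\mathbf{B}_t^{r,s}$ be the
expectation for the bridge of $B$ from $r$ to $s$ in time $t$. For a bounded
continuous $F:\sfC([0,t],\bbR^n)\to\bbR$, let $\sfT_t^F$ be the operator on
$\bbL_2(\bbR^n)$ with kernel
\begin{equation}\label{eq:kappa}
\kappa_t^F(r,s)=g_t(s-r)\,\mathbf{B}_t^{r,s}[\sfw F].
\end{equation}
The superscript is omitted when $F\equiv1$. The Karlin--McGregor
formula~\cite{KM} for continuous paths states that
$\kappa_t(r,s)=\det\{h_t(r_i,s_j)\}$ for $r,s\in\An$. Set
\[
\Delta(r)=\ind_{\An}(r)\det\{\varphi_j(r_i)\}_{i,j\leq n},
\qquad \sfD_n=\sfe_1+\dots+\sfe_n .
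\]

\begin{lemma}\label{lem:gap}
The operator $\e^{\sfD_nt}\sfT_t$ is self-adjoint, fixes the unit vector
$\Delta$, and has norm $\e^{-(\sfe_{n+1}-\sfe_n)t}<1$ on $\Delta^\perp$. For a
suitable choice of the sign of $\varphi_1$, which we adopt, $\Delta>0$ on $\An$.
\end{lemma}

\begin{proof}
Extension by antisymmetry identifies $\bbL_2(\An)$ with the antisymmetric part of
$\bbL_2(\bbR_+^n)$, the norms being multiplied by $\sqrt{n!}$. Hence the
determinants $\Delta_k(r)=\det\{\varphi_{k_j}(r_i)\}$, $k_1<\dots<k_n$, form an
orthonormal basis of $\bbL_2(\An)$. Expanding $\det\{h_t(r_i,s_j)\}$, we get for
$r\in\An$
\[
\int_{\An}\kappa_t(r,s)\Delta_k(s)\,\dd s
=\int_{\bbR_+^n}\prod_{i}h_t(r_i,s_i)\,\Delta_k(s)\,\dd s
=\e^{-t\sum_j\sfe_{k_j}}\Delta_k(r).
\]
Since $\kappa_t$ vanishes off $\An\times\An$, the first assertion follows.
By~\eqref{eq:kappa}, $\kappa_1>0$ on $\An\times\An$. If $\Delta$ took both signs,
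we would have
$\langle|\Delta|,\sfT_1|\Delta|\rangle>\langle\Delta,\sfT_1\Delta\rangle
=\|\sfT_1\|$, which is impossible. So we may take $\Delta\geq0$, and then
$\Delta=\e^{\sfD_n}\sfT_1\Delta>0$ on $\An$.
\end{proof}

\subsection{The Dyson Ferrari--Spohn diffusion}
This is the stationary diffusion on $\An$ with invariant density $\Delta^2$ and
transition density $\e^{\sfD_nt}\kappa_t(r,s)\Delta(s)/\Delta(r)$. It is the Doob
transform of $\sfT_t$ by $\Delta$, and so solves
\[
\dd x(t)=\dd B(t)+\sigma^2\nabla\log\Delta(x(t))\,\dd t .
\]
We write $\bbP_n^+$ for its law. By the Markov property of $B$, the restriction
of $\bbP_n^+$ to any time interval of length $t$ is given by
\begin{equation}\label{eq:law}
\bbE_n^+[F]=
\frac{\langle\Delta,\sfT_t^F\Delta\rangle}{\langle\Delta,\sfT_t\Delta\rangle}.
\end{equation}

\section{Ordered walks and their scaling limit}
\label{sec:RW}

\subsection{The underlying walks}
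Let $p$ be a probability distribution on $\bbZ$ such that
\begin{equation}\label{eq:p}
\text{$p$ has mean $0$, variance $\sigma^2>0$, and finite moments of all orders.}
\end{equation}
Fix $a<0<b$ in its support. Let $d$ be the largest integer such that the support
lies in $b+d\bbZ$, and write $\one=(1,\dots,1)$. Under $\bfP_x$, the coordinates
of $X=(X^1,\dots,X^n)$ are independent walks with step distribution $p$, and
$X_0=x\in\bbZ^n$. Thus $X_k-X_0\in kb\one+d\bbZ^n$. Trajectories are extended to
real times by linear interpolation.

Besides Donsker's theorem~\cite{Bil}, we use Gnedenko's local limit
theorem~\cite{GK}:
\begin{equation}\label{eq:LLT}
\lim_{k\to\infty}\ \sup_{z\in kb\one+d\bbZ^n}
\Bigl|(\sqrt k/d)^n\,\bfP_0(X_k=z)-g_1(z/\sqrt k)\Bigr|=0 .
\end{equation}
Its one-dimensional case implies that, for some $c=c(p)$,
\begin{equation}\label{eq:conc}
\bfP_x(X_k^i=z)\leq c/\sqrt k\qquad\text{for all $x$, $i$, $z$ and $k\geq1$.}
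\end{equation}
The two theorems also yield Liggett's invariance principle for
bridges~\cite{Lig}: if $z_k\in kb\one+d\bbZ^n$ and $z_k/\sqrt k\to z$, then
\begin{equation}\label{eq:bridge}
\text{under $\bfP_0(\,\cdot\mid X_k=z_k)$,}\quad
(X_{kt}/\sqrt k)_{t\in[0,1]}\ \text{ converges in law to }\ \mathbf{B}_1^{0,z}.
\end{equation}
Indeed, fix $t<1$. By~\eqref{eq:LLT}, the conditional law of the first
$\lceil kt\rceil$ steps has density
$g_{1-t}(z-X_{\lceil kt\rceil}/\sqrt k)/g_1(z)+o(1)$ with respect to $\bfP_0$,
with a uniform error. Donsker's theorem gives convergence on $[0,t]$, and the
same argument for the reversed path gives tightness on $[1-t,1]$.

\subsection{The model}
Let $V_\lambda:[0,\infty)\to[0,\infty)$, $\lambda>0$, be non-decreasing
functions. Define the weights and partition functions
\begin{gather*}
\sfw_\lambda(X_0,\dots,X_k)=\ind_{\{X_0,\dots,X_k\in\An\}}
\exp\Bigl\{-\sum_{l=1}^k\sum_{i=1}^nV_\lambda(X_l^i)\Bigr\},\\
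Z_k(x,y)=\bfE_x\bigl[\sfw_\lambda(X_0,\dots,X_k);\,X_k=y\bigr].
\end{gather*}
For $u,v\in\An\cap\bbZ^n$, the measure $\bbP^{u,v}_{N,+,\lambda}$ gives to a
trajectory $(X_{-N},\dots,X_N)$ from $u$ to $v$ its random walk probability
multiplied by $\sfw_\lambda/Z_{2N}(u,v)$. This makes sense only if
$Z_{2N}(u,v)>0$, which forces
\begin{equation}\label{eq:adm}
v-u\in2Nb\one+d\bbZ^n .
\end{equation}
Pairs $u,v\in\An\cap\bbZ^n$ satisfying~\eqref{eq:adm} are called
\emph{admissible}. For aperiodic walks $d=1$, and every pair is admissible.

We shall twice use \emph{time reversal}. Read backwards, a trajectory is one of
the walk with step distribution $p_{-z}$, which again satisfies~\eqref{eq:p}. Its
weight has the same form, except that $l$ runs from $0$ to $k-1$. None of our
bounds is affected by this shift.

\subsection{Assumptions on the potentials}
We assume that there are scales $H_\lambda$ and a function $q$ as in
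Section~\ref{sec:limit} such that
\begin{equation}\label{eq:V}
\lim_{\lambda\downarrow0}H_\lambda=\infty
\quad\text{and}\quad
\lim_{\lambda\downarrow0}H_\lambda^2V_\lambda(rH_\lambda)=q(r)
\ \text{ for all }r>0 .
\end{equation}
By monotonicity, the convergence is uniform on compact subsets of $(0,\infty)$.

\begin{remark}
The hypotheses of~\cite{IVW} imply~\eqref{eq:p} and~\eqref{eq:V}. There, $p$ is
irreducible with exponential moments, $H_\lambda$ solves
$H_\lambda^2V_\lambda(H_\lambda)=1$, the limit $q$ is $\sfC^2$, and
$H_\lambda^2V_\lambda(rH_\lambda)\geq q_0(r)$ for a function $q_0\to\infty$ with
$\int_0^\infty\e^{-\kappa q_0(r)}\dd r<\infty$ for all $\kappa>0$. The authors
of~\cite{IVW} expected the last condition to be superfluous, and
Theorem~\ref{thm:A} confirms this.
\end{remark}

\subsection{The result}
Let $\bbP^{u,v;T}_{N,+,\lambda}$ be the law, under $\bbP^{u,v}_{N,+,\lambda}$, of
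the rescaled path
\[
x^\lambda(t)=H_\lambda^{-1}X_{H_\lambda^2t},\qquad t\in[-T,T],
\]
and let $\bbP_n^{+;T}$ be the restriction of $\bbP_n^+$ to $[-T,T]$.

\begin{bigthm}\label{thm:A}
Assume~\eqref{eq:p} and~\eqref{eq:V}. Let $\lambda_N\to0$ be such that
$N/H_{\lambda_N}^2\to\infty$, and let $C,T\in(0,\infty)$. Then, uniformly over
admissible pairs with $u_n,v_n\leq CH_{\lambda_N}$, the measures
$\bbP^{u,v;T}_{N,+,\lambda_N}$ are well defined for large $N$ and converge weakly
on $\sfC([-T,T],\An)$ to $\bbP_n^{+;T}$.
\end{bigthm}

\subsection{Non-strict ordering}
As in~\cite{IVW}, the theorem also holds under the constraint
$0\leq X^1\leq\dots\leq X^n$. Adding $i$ to the $i$-th walk makes the constraint
strict and replaces the potential of that walk by $V_\lambda((\cdot-i)_+)$, which
satisfies~\eqref{eq:V} with the same $H_\lambda$ and $q$. The proof below applies
verbatim when each walk has its own potential with this property.

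\subsection{Rescaled transfer operators}
To prove the uniform statement, it suffices to treat an arbitrary sequence of
admissible pairs $(u,v)=(u(N),v(N))$ with $u_n,v_n\leq CH_{\lambda_N}$. Fix one.
From now on $\lambda=\lambda_N$ and $H=H_{\lambda_N}$. Set
\[
m=d\lceil H^2/d\rceil,\qquad \xi(t)=H^{-1}X_{mt},\qquad
\Lambda=u+Nb\one+d\bbZ^n .
\]
Then $m\geq H^2$ and $m/H^2\to1$. A trajectory which is at $u$ at time $-N$
belongs to $\Lambda$ at all times divisible by $m$. For $r\in\bbR^n$, let $[r]$
be the point of $\Lambda$ such that $Hr\in[r]+[0,d)^n$. The level sets of
$r\mapsto[r]$ are cubes of volume $(d/H)^n$, and $[r]/H\to r$.

For $t\in\bbN$ and $F$ as in~\eqref{eq:kappa}, let $\sfT^F_{N,t}$ be the operator
on $\bbL_2(\bbR^n)$ with kernel
\begin{equation}\label{eq:kappaN}
\kappa^F_{N,t}(r,s)=(H/d)^n\,
\bfE_{[r]}\bigl[\sfw_\lambda(X_0,\dots,X_{tm})F(\xi);\,X_{tm}=[s]\bigr].
\end{equation}
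The prefactor turns integrals over $\bbR^n$ into sums over $\Lambda$. Finally,
let $\ell$ be the integer in $[m,2m)$ which is congruent to $N$ modulo $m$. The
two ends of the system are described by the functions
\[
f_N^-(r)=Z_\ell(u,[r]),\qquad f_N^+(r)=Z_\ell([r],v).
\]

\subsection{Structure of the proof}
\label{sub:structure}
There are four steps.

\step{1} (Convergence in norm.)
\begin{proposition}\label{prop:norm}
For every $t\in\bbN$ and every bounded continuous $F$ on $\sfC([0,t],\bbR^n)$,
we have $\|\sfT^F_{N,t}-\sfT^F_t\|\to0$ as $N\to\infty$.
\end{proposition}

\step{2} (Overlap of the boundary conditions with the ground state.)
\begin{proposition}\label{prop:overlap}
There exists $K<\infty$ such that, for all large $N$,
\[
0<\|f_N^\pm\|\leq K\langle f_N^\pm,\Delta\rangle .
\]
\end{proposition}

\step{3} (The power method.)
When $\langle f,\Delta\rangle>0$, write $\hat f=f/\langle f,\Delta\rangle$.
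\begin{proposition}\label{prop:power}
Let $\sfA_N$ be operators with $\|\sfA_N-\sfT_1\|\to0$, let $f_N$ be functions
with $0<\|f_N\|\leq K\langle f_N,\Delta\rangle$, and let $\nu_N\to\infty$ be
integers. Then $\phi_N=\sfA_N^{\nu_N}f_N$ satisfies
$\langle\phi_N,\Delta\rangle>0$ for large $N$, and
$\|\hat\phi_N-\Delta\|\to0$.
\end{proposition}
No relation between $\nu_N$ and the rate of convergence of $\sfA_N$ is required.

\step{4} (Proof of Theorem~\ref{thm:A}.)
Fix an integer $t\geq T$ and a bounded continuous $F$ on $\sfC([-t,t],\bbR^n)$,
which we identify with $\sfC([0,2t],\bbR^n)$. Define $\nu_N$ by
$N=\ell+(\nu_N+t)m$. Since $N/H^2\to\infty$, we have $\nu_N\to\infty$. Put
\[
\phi_N^-=(\sfT_{N,1}^*)^{\nu_N}f_N^-,\qquad
\phi_N^+=(\sfT_{N,1})^{\nu_N}f_N^+ .
\]
As $\sfT_1$ is self-adjoint, both $\sfT_{N,1}$ and $\sfT_{N,1}^*$ converge to it
in norm. The three propositions thus give $\hat\phi_N^\pm\to\Delta$ in
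$\bbL_2(\bbR^n)$.

Let $Z[F]$ be the sum, over the trajectories from $u$ at time $-N$ to $v$ at time
$N$, of their random walk probability times $\sfw_\lambda F(\xi)$. Cutting the
trajectories at the times $\pm tm,\pm(t+1)m,\dots,\pm(N-\ell)$, we obtain
\[
Z[F]=(H/d)^n\,\langle\phi_N^-,\sfT^F_{N,2t}\,\phi_N^+\rangle .
\]
By Proposition~\ref{prop:norm},
$\langle\hat\phi_N^-,\sfT^F_{N,2t}\hat\phi_N^+\rangle\to
\langle\Delta,\sfT^F_{2t}\Delta\rangle$. For $F\equiv1$ the limit is positive.
Hence $Z_{2N}(u,v)=Z[1]>0$ for large $N$, and, by~\eqref{eq:law},
\[
\bbE^{u,v}_{N,+,\lambda}[F(\xi)]
=\frac{\langle\hat\phi_N^-,\sfT^F_{N,2t}\hat\phi_N^+\rangle}
{\langle\hat\phi_N^-,\sfT_{N,2t}\hat\phi_N^+\rangle}
\longrightarrow
\frac{\langle\Delta,\sfT^F_{2t}\Delta\rangle}
{\langle\Delta,\sfT_{2t}\Delta\rangle}=\bbE_n^+[F].
\]
So $\xi$ converges in law on $[-t,t]$. Since $x^\lambda(t')=\xi(t'H^2/m)$ and
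$H^2/m\to1$, the path $x^\lambda$ converges in law to $\bbP_n^{+;T}$ in
$\sfC([-T,T],\bbR^n)$. All these laws are carried by the open subset
$\sfC([-T,T],\An)$, so the convergence holds there as well. \qed

\subsection{Organization of the remaining sections}
Propositions~\ref{prop:norm} and~\ref{prop:power} are proved in
Section~\ref{sec:operators}. In Section~\ref{sec:overlap},
Proposition~\ref{prop:overlap} is deduced from a lemma on walks without tilts.
That lemma is proved in Section~\ref{sec:doubling}.

\section{Proof of Propositions~\ref{prop:norm} and~\ref{prop:power}}
\label{sec:operators}

\subsection{Proof of Proposition~\ref{prop:norm}}
We may assume that $|F|\leq1$. Fix $R>0$ and let $\Omega=\{r:|r|\leq3R\}$.

\step{1} (The kernels on $\Omega\times\Omega$.)
Write~\eqref{eq:kappaN} as
\[
\kappa^F_{N,t}(r,s)=(H/d)^n\,\bfP_{[r]}(X_{tm}=[s])\times
\bfE_{[r]}\bigl[\sfw_\lambda F(\xi)\bigm|X_{tm}=[s]\bigr].
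\]
Since $d$ divides $m$, \eqref{eq:LLT} shows that the first factor is bounded
uniformly in $N,r,s$ and tends to $g_t(s-r)$.

Let $r,s\in\An$. By~\eqref{eq:bridge} and Skorokhod's representation, we may
assume that the conditioned paths $\xi$ converge uniformly, almost surely, to a
Brownian bridge $\omega$ from $r$ to $s$. Each gap of $\omega$ is a
one-dimensional Brownian bridge, whose minimum has no atoms. Hence
$\min\gamma(\omega)\neq0$ almost surely. If this minimum is negative, then
$\sfw_\lambda=0=\sfw(\omega)$ for large $N$. If it is positive, then $\xi$
eventually stays in a fixed compact subset of $\An$, and~\eqref{eq:V} and the
convergence of Riemann sums give $\sfw_\lambda\to\sfw(\omega)$. By bounded
convergence, the second factor tends to $\mathbf{B}_t^{r,s}[\sfw F]$.

If $r$ or $s$ lies outside the closure of $\An$, both kernels vanish for large
$N$. Thus $\kappa^F_{N,t}\to\kappa^F_t$ boundedly and almost everywhere, hence in
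$\bbL_2(\Omega\times\Omega)$. The corresponding parts of the operators therefore
converge in Hilbert--Schmidt norm, and so in operator norm.

\step{2} (The kernels off $\Omega\times\Omega$.)
By Schur's test, an operator with kernel $\kappa$ has norm at most
\begin{equation}\label{eq:schur}
\Bigl(\sup_r\int|\kappa(r,s)|\,\dd s\Bigr)^{1/2}
\Bigl(\sup_s\int|\kappa(r,s)|\,\dd r\Bigr)^{1/2}.
\end{equation}
For $\kappa^F_{N,t}$ both suprema are at most $1$, because the transition matrix
of the walk is doubly stochastic. Let $r\notin\Omega$ and let $N$ be so large
that $RH\geq d$. Unless $\kappa^F_{N,t}(r,\cdot)\equiv0$, we have $[r]\in\An$,
and the top walk starts at height at least $2RH$. Within $tm$ steps, it either
moves by at least $RH$ or stays above $RH$. By Kolmogorov's inequality,
\[
\int|\kappa^F_{N,t}(r,s)|\,\dd s\leq
\frac{\sigma^2tm}{R^2H^2}+\e^{-tmV_\lambda(RH)}
\xrightarrow[N\to\infty]{}
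\frac{\sigma^2t}{R^2}+\e^{-tq(R)}=:\epsilon(R).
\]
By time reversal, the same bound holds for $\int|\kappa^F_{N,t}(r,s)|\,\dd r$
when $s\notin\Omega$. The same reasoning applies to $\kappa_t^F$, with the bound
$\epsilon(R)$. Applying~\eqref{eq:schur} to the restrictions of both kernels to
$\Omega^c\times\bbR^n$ and to $\Omega\times\Omega^c$, and using Step~1, we get
\[
\limsup_{N\to\infty}\|\sfT^F_{N,t}-\sfT^F_t\|\leq4\sqrt{\epsilon(R)} .
\]
The right-hand side tends to $0$ as $R\to\infty$. \qed

\subsection{Proof of Proposition~\ref{prop:power}}
Set $\zeta=\e^{-(\sfe_{n+1}-\sfe_n)}$, fix $\zeta'\in(\zeta,1)$, and let
$\epsilon_N=(1+K)\e^{\sfD_n}\|\sfA_N-\sfT_1\|$. When
$\langle f,\Delta\rangle>0$, let $\Theta(f)=\|\hat f-\Delta\|$ be the tangent of
the angle between $f$ and $\Delta$. Suppose that $\Theta(f)\leq K$. Then
\[
\e^{\sfD_n}\sfA_N\hat f=\Delta+\e^{\sfD_n}\sfT_1(\hat f-\Delta)+\psi,
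\qquad\|\psi\|\leq\epsilon_N .
\]
By Lemma~\ref{lem:gap}, the middle term is orthogonal to $\Delta$ and has norm at
most $\zeta\Theta(f)$. So, for $N$ beyond a threshold which does not depend on
$f$, we have $\langle\sfA_Nf,\Delta\rangle>0$ and
\[
\Theta(\sfA_Nf)\leq\frac{\zeta\Theta(f)+\epsilon_N}{1-\epsilon_N}
\leq\zeta'\Theta(f)+2\epsilon_N\leq K .
\]
Since $\Theta(f_N)\leq\|\hat f_N\|\leq K$, this bound can be iterated starting
from $f_N$. It gives
$\Theta(\phi_N)\leq(\zeta')^{\nu_N}K+2\epsilon_N/(1-\zeta')\to0$. \qed

\section{Proof of Proposition~\ref{prop:overlap}}
\label{sec:overlap}

\subsection{Doubling and confinement}
For the walk without tilts started at $u\in\An\cap\bbZ^n$, define
\[
\tau=\min\{k:X_k\notin\An\},\qquad \pi_k=\bfP_u(\tau>k),\qquad
M_k=\max_{l\leq k}|X_l-X_0| .
\]
A step in which all the walks move by $b$ does not leave $\An$. Hence
\begin{equation}\label{eq:trivial}
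\pi_{k+l}\geq p_b^{\,nl}\,\pi_k>0\qquad\text{for all }k,l\geq0 .
\end{equation}

\begin{lemma}\label{lem:doubling}
There exist $j\in\bbN$, $\theta>0$ and $R<\infty$, depending only on $n$ and $p$,
such that, for all $u\in\An\cap\bbZ^n$ and all $k\in\{j,2j,4j,8j,\dots\}$,
\begin{gather}
\pi_{2k}\geq\theta\,\pi_k,\label{eq:doubling}\\
\bfP_u\bigl(M_k\leq R\sqrt k\bigm|\tau>k\bigr)\geq\tfrac12 .\label{eq:confine}
\end{gather}
\end{lemma}

\subsection{Conclusion of the proof}
For large $N$, choose $k\in\{j,2j,4j,\dots\}$ with $2k<\ell\leq4k$, and put
$f=(H/d)^nf_N^-/\pi_k$. It suffices to bound $\|f\|$ from above and
$\langle f,\Delta\rangle$ from below by positive constants independent of $N$.

Since $\ell\equiv N$ modulo $d$, the function $Z_\ell(u,\cdot)$ is supported in
$\Lambda$, and $\int f\leq\pi_\ell/\pi_k\leq1$. Next, drop the tilt, and drop the
constraint after time $k$. As $\ell-k\geq H^2/2$, the Markov property
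and~\eqref{eq:conc} give $f\leq c_1$ for a constant $c_1$. Therefore
$\|f\|^2\leq c_1$.

By Lemma~\ref{lem:doubling}, the event $\{\tau>4k,\ M_{4k}\leq2R\sqrt k\}$ has
$\bfP_u$-probability at least $\theta^2\pi_k/2$. For large $N$ we have
$k\leq m\leq2H^2$. So, on this event, all the walks stay below $R'H$ up to time
$\ell$, where $R'=C+3R$, and
\[
\sfw_\lambda(X_0,\dots,X_\ell)\geq\e^{-2mnV_\lambda(R'H)}
\xrightarrow[N\to\infty]{}\e^{-2nq(R')}>0 .
\]
Moreover, if $[r]\in\An$ and $|[r]|\leq R'H$, then $\gamma(r)>-d/H$ and
$|r|\leq R'+d/H$. Consequently, there is $c_2>0$ such that, for large $N$,
\[
\int_{\{|r|\leq R'+1,\ \gamma(r)>-d/H\}}f(r)\,\dd r\geq c_2 .
\]
Fix $\eta>0$ so small that $\{|r|\leq R'+1,\ |\gamma(r)|\leq\eta\}$ has volume at
most $c_2/(2c_1)$. Once $d/H\leq\eta$, the integral of $f$ over the compact set
$G=\{|r|\leq R'+1,\ \gamma(r)\geq\eta\}\subset\An$ is at least $c_2/2$. Thus
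\[
\langle f,\Delta\rangle\geq\tfrac12c_2\min_G\Delta>0 .
\]

For $f_N^+$, apply the same argument to the reversed walk started at $v$.
By~\eqref{eq:adm}, its position after $\ell$ steps lies in
$v-\ell b\one+d\bbZ^n=\Lambda$, as required. \qed

\section{Proof of Lemma~\ref{lem:doubling}}
\label{sec:doubling}

All the constants in this section depend only on $n$ and $p$.

\subsection{Two estimates on the smallest gap}
Condition on all the walks but one and apply~\eqref{eq:conc}. This shows that a
given gap of $X_k$ takes a given value with probability at most $c/\sqrt k$.
Since $(0,y)$ contains at most $y$ integers,
\begin{equation}\label{eq:thin}
\bfP_x\bigl(0<\gamma(X_k)<y\bigr)\leq\frac{cny}{\sqrt k}
\qquad\text{for all $x\in\bbZ^n$, $k\geq1$ and $y>0$.}
\end{equation}

The second estimate is a crude polynomial lower bound: there exists
$\alpha\in\bbN$ such that, for all $x\in\bbZ^n$, $k\geq1$ and $\epsilon\in(0,1]$,
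\begin{equation}\label{eq:poly}
\gamma(x)\geq\epsilon\sqrt k\quad\Longrightarrow\quad
\bfP_x(\tau>4k)\geq(\epsilon/8)^\alpha .
\end{equation}
To prove it, let $L=n(1+|a|)$ and consider, for $\rho\in\bbN$, the event
\[
E_\rho=\bigl\{\gamma(X_l-X_0)>-\rho\text{ for all }l\leq L\rho^2,\quad
\gamma(X_{L\rho^2}-X_0)\geq\rho\bigr\}.
\]
Note that $\gamma(x+y)\geq\gamma(x)+\gamma(y)$. If the $i$-th walk makes $L-n+i$
steps $b$ followed by $n-i$ steps $a$, then $\gamma(X_l-X_0)\geq0$ for $l\leq L$,
and $\gamma(X_L-X_0)\geq1$. Repeating this pattern $\rho^2$ times shows that
$\bfP_0(E_\rho)>0$ for every $\rho$. By Donsker's theorem,
$\liminf_{\rho\to\infty}\bfP_0(E_\rho)$ is at least the probability that $B$,
started at $0$, satisfies $\min_{[0,L]}\gamma(B)>-1$ and $\gamma(B(L))>1$, which
is positive. Hence $\inf_\rho\bfP_0(E_\rho)\geq2^{-\alpha}$ for some
$\alpha\in\bbN$.

If $\gamma(X_0)\geq\rho$, then on $E_\rho$ the walk stays in $\An$ for $L\rho^2$
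steps and ends with $\gamma\geq2\rho$. Let $J$ be the least integer with
$2^J\epsilon\geq2$, and apply this successively with
$\rho=\gamma(x),2\gamma(x),\dots,2^J\gamma(x)$. The last stage alone lasts at
least $4^J\epsilon^2k\geq4k$ steps. All the stages succeed with probability at
least $2^{-\alpha(J+1)}\geq(\epsilon/8)^\alpha$. This proves~\eqref{eq:poly}.

\subsection{Proof of~\eqref{eq:doubling}}
Set $j=2\alpha$. Let $k$ be a multiple of $j$ and let $\epsilon\in(0,1]$. We
inspect the walk at the $j$ times $k+ik/j$, $i=1,\dots,j$. If $\tau>2k$, then one
of the following events occurs:
\begin{itemize}
\item[(i)] $\tau>k$, and $0<\gamma(X_l)<\epsilon\sqrt k$ at every inspection
time $l$;
\item[(ii)] $\tau>l$ and $\gamma(X_l)\geq\epsilon\sqrt k$ at some inspection
time $l$.
\end{itemize}
By the Markov property and~\eqref{eq:thin}, the probability of (i) is at most
$(cn\epsilon\sqrt j)^{j}\,\pi_k$. Stopping at the first time $l$ as in (ii) and
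using~\eqref{eq:poly}, we see that the probability of (ii) is at most
$(8/\epsilon)^\alpha\pi_{4k}$. With $\delta=\epsilon^\alpha$ and
$c_0=\max\{(cn\sqrt j)^j,8^\alpha\}$, this gives
\begin{equation}\label{eq:three}
\pi_{2k}\leq c_0\bigl(\delta^2\pi_k+\delta^{-1}\pi_{4k}\bigr)
\qquad\text{for all }\delta\in(0,1].
\end{equation}
Now fix $\delta$ so small that
\[
\theta:=2c_0\delta^2\leq\min\Bigl\{\frac{\delta}{2c_0},\ p_b^{\,nj}\Bigr\}.
\]
By~\eqref{eq:trivial}, the bound~\eqref{eq:doubling} holds for $k=j$. If it holds
for $k$, then $c_0\delta^2\pi_k\leq\pi_{2k}/2$, and~\eqref{eq:three} yields
\[
\pi_{4k}\geq\frac{\delta}{2c_0}\,\pi_{2k}\geq\theta\,\pi_{2k}.
\]
So it holds for $2k$, and the induction is complete. \qed

\subsection{Proof of~\eqref{eq:confine}}
Choose $\beta\geq2$ so large that $\theta^{-1/\beta}\leq4/3$. Since $p$ has a
finite moment of order $\beta$, the inequalities of Doob and
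Marcinkiewicz--Zygmund give $\bfE_0[M_k^\beta]^{1/\beta}\leq c_3\sqrt k$ for all
$k$. Put
\[
\mu_k=k^{-1/2}\,\bfE_u\bigl[M_k^\beta\bigm|\tau>k\bigr]^{1/\beta}.
\]
We have $M_{2k}\leq M_k+M_k'$, where $M_k'=\max_{l\leq k}|X_{k+l}-X_k|$ is
distributed as $M_k$ and is independent of the first $k$ steps. For
$k\in\{j,2j,4j,\dots\}$, \eqref{eq:doubling} and Minkowski's inequality give
\[
\mu_{2k}\leq\frac{\theta^{-1/\beta}}{\sqrt{2k}}\,
\bfE_u\bigl[M_{2k}^\beta\bigm|\tau>k\bigr]^{1/\beta}
\leq\frac{4}{3\sqrt2}\,(\mu_k+c_3).
\]
Here $4/(3\sqrt2)<1$, and $\mu_j\leq c_3\,p_b^{-nj/\beta}$
by~\eqref{eq:trivial}. Hence $\mu_j,\mu_{2j},\mu_{4j},\dots$ are bounded by a
constant $c_4$ which does not depend on $u$. By Markov's inequality,
\eqref{eq:confine} holds with $R=2c_4$. \qed

\end{document}
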